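# Multidimensional nonlinear Schrödinger equations with arbitrary dispersion and potential: Complete lists of reductions, quadric solutions, and exact linearization

Claude

*Autonomous unpublished manuscript*

The equation $iw_t+\Delta[f(|w|)w]+g(|w|)w=0$ is studied for any number $n\ge2$ of spatial variables, an arbitrary nondegenerate nonconstant dispersion $f$, and an arbitrary potential $g$. All its reductions to ordinary differential equations of the form $w=e^{i\psi(t,x)}W(z(t,x))$ are found. If $1,f,g$ are linearly independent, the level surfaces of the amplitude are planes, spheres or circular cylinders. If $g=af+b$ with $a\ge0$, there are also nonstationary solutions whose level surfaces are moving confocal quadrics, and $f$ remains arbitrary in them. The most general point substitution is shown to add nothing to this list, apart from explicit power-type cases. In the plane, the reductions to two independent variables are classified as well. Finally, for $f=1/|w|$ and $g=af+b$ the full nonstationary equation is transformed to a linear wave or Laplace equation in every dimension.

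## 1. Introduction

### 1.1. Schrödinger equations with nonlinear dispersion and related PDEs

We consider the equation

$$iw_t+\Delta[f(|w|)w]+g(|w|)w=0,\qquad x\in\mathbb R^n,\quad n\ge 2,\tag{1}$$

where $w(t,x)$ is complex-valued and the real functions $f$ and $g$ specify the dispersion and the potential.

For $f\equiv1$ this is the usual nonlinear Schrödinger equation of optics and plasma physics. Its reductions to ODEs for arbitrary $g$ and $n=2,3$ were listed by Yehorchenko [4], using the direct method of Clarkson and Kruskal [3].

For arbitrary $f$, the one-dimensional equation was treated by Polyanin and Kudryashov [2], and the two-dimensional one by Polyanin [1]. In [1] reductions are obtained by prescribing the form of the solution. They include plane traveling waves, standing waves with radial amplitude, and solutions with a time-dependent amplitude and a quadratic phase. It is also shown there that if

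$$g=af+b\qquad(a,b\ \text{constants}),\tag{2}$$

then standing waves of frequency $b$ with spatially constant phase are governed by the Helmholtz equation. Whether other reductions exist is not addressed in [1], and the linearization covers only stationary amplitudes.

Confocal quadrics, which appear below, are classical in heat conduction and crystal growth. They were used by Ivantsov [5], Ham [6], and Horvay and Cahn [7]; see also [8]. A related quadric ansatz is known for dispersionless integrable equations [9]. What is new here is their occurrence for Eq. (1) with arbitrary $f$, and the proof that nothing else occurs.

### 1.2. Terminology and main results

As in [1], a solution is called exact if it is expressed through elementary functions, quadratures, or solutions of ODEs. All functions are smooth. The classification statements are local and hold near each point of an open dense set.

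The results of [1] are strengthened as follows.

(*a*) The reductions to ODEs are listed completely in every dimension (Theorems 1 and 2). For $n=2$ and linearly independent $1,f,g$, those of [1] turn out to be the only ones. In case (2) with $a\ge0$ there are further families, not contained in [1].

(*b*) The list stays complete for arbitrary point substitutions, outside explicit exceptions (Theorem 3).

(*c*) For $n=2$, the reductions to two independent variables are listed completely (Theorem 4).

(*d*) For one nonconstant dispersion, the linearization is extended from standing waves to the whole evolution equation (Theorem 5).

## 2. The equation under consideration. Preliminary transformations

### 2.1. Assumptions and the system of real PDEs

The amplitude $r=|w|$ ranges over an interval $I\subset(0,\infty)$ on which $f>0$. Put $h=rf(r)$. Except in Sections 3.2 and 5, we assume that

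$$f\not\equiv\text{const},\qquad h'(r)\ne0\quad\text{on } I.\tag{3}$$

The second condition holds, in particular, if $f'\ge0$, as assumed in [1]. For $w=re^{i\varphi}$, Eq. (1) becomes

$$r\varphi_t=\Delta h-h|\nabla\varphi|^2+rg,\qquad r_t+2\nabla h\cdot\nabla\varphi+h\Delta\varphi=0.\tag{4}$$

We often write $x=(x',y)$, where $x'=(x_1,\dots,x_m)$ and $y\in\mathbb R^{n-m}$, and put $\rho=|x'|$. The constant vectors $k,\beta$ belong to $\mathbb R^{n-m}$ and are zero if $m=n$. For $m=2$, $\theta$ is the polar angle of $x'$. The constant $\ell$ is zero unless $m=2$.

### 2.2. Reduction conditions

Consider the ansatz

$$w=e^{i\psi(t,x)}W(z),\qquad z=(z_1,\dots,z_d),\quad d=1\text{ or }2,\tag{5}$$

where $W$ is complex-valued, $\psi$ and $z_j(t,x)$ are real, and the $dz_j$ are linearly independent. Put $U=f(|W|)W$, and denote $z$-derivatives by subscripts. The left-hand side of (1), divided by $e^{i\psi}$, equals

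$$\sum_{j,l}(\nabla z_j\cdot\nabla z_l)U_{jl}+\sum_j\big[(\Delta z_j+2i\nabla z_j\cdot\nabla\psi)U_j+i(\partial_tz_j)W_j\big]+\big[(i\Delta\psi-|\nabla\psi|^2)f-\psi_t+g\big]W.\tag{6}$$

The ansatz *reduces* Eq. (1) if, for some factor $\lambda(t,x)>0$, the product of (6) and $\lambda$ depends on $t,x$ only through $z$. This is required for all values of $W$ with $|W|\in I$ and all values of its derivatives. For $d=1$ and $\nabla z\ne0$, it means that the equation solved for $W''$ is an ODE.

Two ansätze are *equivalent* if they differ by a change $z\mapsto Z(z)$, $\psi\mapsto\psi+\Theta(z)$, a Euclidean motion of $x$, and a shift of $t$.

Since $f$ is nonconstant, either (2) holds or $1,f,g$ are linearly independent. In the latter case, called the *independent case*, we put $a=b=0$.

**Lemma 1.** *Ansatz (5) reduces Eq. (1) if and only if, for some $\lambda>0$,*

$$\lambda\nabla z_j\cdot\nabla z_l,\quad \lambda\,\partial_tz_j,\quad \lambda\Delta z_j,\quad \lambda\nabla z_j\cdot\nabla\psi,\quad \lambda\Delta\psi,\quad \lambda(\psi_t-b),\quad \lambda(|\nabla\psi|^2-a)\tag{7}$$

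*are functions of $z$ and, in the independent case, $\lambda$ itself is a function of $z$.*

*Proof.* Sufficiency is clear from (6). For necessity, subtract the values of $\lambda$ times (6) at two points with the same $z$. By (3), $W\mapsto U$ is a local diffeomorphism, so the difference vanishes identically in $W$, $W_j$, $U_{jl}$. The terms with $U_{jl}$ give the first condition. Next,

$$U_j=\tfrac12(f+h')W_j+\tfrac12 rf'\,(W/r)^2\,\overline{W}_j ,$$

and $f'\ne0$ somewhere. Hence the coefficient of $\overline W_j$ gives the third and fourth conditions, and then that of $W_j$ gives the second. The imaginary part of the last bracket in (6) gives the fifth. Its real part splits by the independence of $1,f,g$, or of $1,f$ in case (2), and gives the remaining conditions. ∎

### 2.3. Hodograph formulas and two auxiliary lemmas

If a scalar function $z(t,x)$ has $z_t\ne0$, we can write $t=T(z,x)$. The derivative $\partial_{x_j}$ at fixed $t$ then becomes $\partial_{x_j}-(T_{x_j}/T_z)\partial_z$, so that

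$$z_t=\frac1{T_z},\qquad \nabla z=-\frac{\nabla T}{T_z},\qquad \Delta z=-\frac1{T_z}\Big[\Delta T-\Big(\frac{|\nabla T|^2}{T_z}\Big)_z\Big].\tag{8}$$

For $n\le3$ the next lemma is known [4]; see [10] for its gas-dynamical form. The proof given here works in all dimensions.

**Lemma 2.** *Let $T(s,x)$ satisfy*

$$T_s+|\nabla T|^2=0,\qquad \Delta T=\kappa(s).\tag{9}$$

*Then, after a Euclidean motion, there are $m\in\{0,\dots,n\}$ and constants $\alpha_j,\beta,c$ such that*

$$T=\sum_{j=1}^m\frac{x_j^2}{4(s+\alpha_j)}+\beta\cdot y-|\beta|^2s+c,\qquad \kappa(s)=\sum_{j=1}^m\frac1{2(s+\alpha_j)}.\tag{10}$$

*Proof.* Applying $\Delta$ to the first equation of (9) gives $\kappa'+2|\nabla^2T|^2=0$. Apply $\Delta$ once more. Since $\Delta T_{x_jx_l}=0$, we get $|\nabla^3T|^2=0$. Thus $T$ is a polynomial of degree at most two in $x$.

At one value $s=s_0$, a motion brings this polynomial to the form (10). By (9), its coefficients obey a system of ODEs in $s$, so they are determined by their values at $s_0$. Since (10) satisfies (9), the lemma follows. ∎

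**Lemma 3.** (*a*) *If $\Delta S$ and $|\nabla S|^2$ are constant, then $S(x)$ is affine.*

(*b*) *Let $m\ge1$ and $S_\rho=0$. If $\Delta S$ and $|\nabla S|^2$ depend only on $\rho$, then $S=k\cdot y+\ell\theta+\mathrm{const}$.*

*Proof.* Part (*a*) follows from $0=\Delta|\nabla S|^2=2|\nabla^2S|^2$.

In part (*b*), $S=S(\sigma,y)$ with $\sigma=x'/\rho$, and

$$|\nabla S|^2=\rho^{-2}|\nabla_\sigma S|^2+|\nabla_yS|^2,\qquad \Delta S=\rho^{-2}\Delta_\sigma S+\Delta_yS.$$

Hence the four quantities $|\nabla_\sigma S|^2$, $|\nabla_yS|^2$, $\Delta_\sigma S$, $\Delta_yS$ are constant. By (*a*), $S=k(\sigma)\cdot y+S_1(\sigma)$. The part of $|\nabla_\sigma S|^2$ that is quadratic in $y$ must vanish, so $k$ is constant.

For $m\ge2$, Bochner's formula on the unit sphere gives $|\nabla_\sigma^2S_1|^2+(m-2)|\nabla_\sigma S_1|^2=0$. Thus $S_1$ is constant for $m\ge3$ and affine in $\theta$ for $m=2$. ∎

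We also use the Levi-Civita–Segre theorem on isoparametric functions [11, Ch. 3]. It states that if $|\nabla z|=1$ and $\Delta z$ is a function of $z$ in a domain of $\mathbb R^n$, then locally, up to a motion and a change $z\mapsto\pm z+\mathrm{const}$, either $z=x_1$, or $z=\rho$ with $2\le m\le n$.

## 3. Complete list of reductions to ordinary differential equations

### 3.1. Reductions with an amplitude depending on the spatial variables

**Theorem 1.** *Let (3) hold. Up to equivalence, ansatz (5) with $d=1$ and $\nabla z\ne0$ reduces Eq. (1) in the following cases and in no others.*

*For every potential $g$:*

**I.** *Plane waves: $z=x_1-vt$, $\psi=\omega t+k\cdot y$ (here $m=1$), with*

$$U''-ivW'-|k|^2U+(g-\omega)W=0.\tag{11}$$

**II.** *Spherical and cylindrical standing waves: $z=\rho$, $\psi=\omega t+k\cdot y+\ell\theta$, $2\le m\le n$, with*

$$U''+\frac{m-1}{\rho}U'-\Big(|k|^2+\frac{\ell^2}{\rho^2}\Big)U+(g-\omega)W=0.\tag{12}$$

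*In addition, for $g=af+b$:*

**III.** *Quadric waves: $\psi=bt+k\cdot y$ with $|k|^2=a$, and $z$ is a simple root of*

$$t=\sum_{j=1}^m\frac{x_j^2}{4(z+\alpha_j)}+\beta\cdot y-|\beta|^2z,\qquad 1\le m\le n.\tag{13}$$

*With $\kappa$ as in (10), the reduced equation is*

$$U''+\big[\kappa(z)+2ik\cdot\beta\big]U'-iW'=0.\tag{14}$$

**IV.** *Self-similar waves: $z=\rho^2/(4t)$, $\psi=bt+k\cdot y+\nu\ln|t|+\ell\theta$, $|k|^2=a$, $1\le m\le n$, with*

$$zU''+\frac m2U'-\frac{\ell^2}{4z}U-izW'-\nu W=0.\tag{15}$$

**V.** *Linear standing waves: $z=z(x)$, $\psi=bt+\psi_0(x)$, where $u=e^{i\psi_0}U(z)$ reduces the Helmholtz equation $\Delta u+au=0$.*

*All constants are real and otherwise arbitrary.*

*Proof.* We may take $\lambda=|\nabla z|^{-2}$ in Lemma 1.

$1^\circ$. *The variable $z$ when $z_t\ne0$.* By (7), $\lambda z_t=K(z)\ne0$. Replacing $z$ by $-\int K\,dz$, we obtain $z_t=-|\nabla z|^2$. Write $t=T(z,x)$. Formulas (8) give

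$$T_z+|\nabla T|^2=0,\qquad \lambda=|\nabla T|^2,\qquad \lambda\nabla z=\nabla T,\qquad \lambda\Delta z=\Delta T.\tag{16}$$

Since $\lambda\Delta z$ is a function of $z$, Lemma 2 applies. After a time shift we obtain (13), with $m=0$ allowed, and

$$\lambda=\sum_{j=1}^m\frac{x_j^2}{4(z+\alpha_j)^2}+|\beta|^2.\tag{17}$$

$2^\circ$. *The phase when $z_t\ne0$.* Regard $z,x$ as independent variables and write $\psi=bt+S(z,x)$. Then $\lambda(\psi_t-b)=-S_z$ is a function of $z$. Up to equivalence, therefore, $S=S(x)$. The remaining conditions (7) say that

$$\nabla S\cdot\nabla T,\qquad \lambda\Delta S,\qquad \lambda(|\nabla S|^2-a)\qquad\text{do not depend on }x.\tag{18}$$

If $m=0$, then $\lambda$ is constant and $z$ is affine in $t,x$. By Lemma 3(*a*), $S$ is affine too, and we obtain case I.

Let $m\ge1$. Then $\lambda$ depends on $x$, which excludes the independent case. So $g=af+b$, and there are two possibilities.

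Suppose first that $\Delta S\equiv0$ and $|\nabla S|^2\equiv a$. Then $S$ is affine. By the first condition in (18), it does not contain $x_1,\dots,x_m$. This is case III.

Otherwise, (18) shows that $\lambda$ is a product of a function of $z$ and a function of $x$. By (17), this forces $\beta=0$ and $\alpha_1=\dots=\alpha_m$. After a shift of $z$, we have $z=\rho^2/(4t)$. Conditions (18) now say that $\rho S_\rho$, $\rho^2\Delta S$ and $\rho^2(|\nabla S|^2-a)$ are constant. Write $\rho S_\rho=2\nu$ and apply Lemma 3(*b*) to $S-2\nu\ln\rho$. Up to a constant,

$$S=2\nu\ln\rho+k\cdot y+\ell\theta,\qquad |k|^2=a.$$

Since $2\ln\rho=\ln|t|+\ln|4z|$, this is case IV.

$3^\circ$. *The case $z_t\equiv0$.* By (7), neither $\psi_t$ nor $|\nabla\psi|^2$ depends on $t$. The first fact gives $\psi=\omega(x)t+\psi_0(x)$, and the second gives $\omega=\mathrm{const}$. If (2) holds and $\omega=b$, then (6) is linear in $U$ and we obtain case V.

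Otherwise $\lambda$ is a function of $z$, either by Lemma 1 or because $\lambda(\omega-b)$ is. We normalize $|\nabla z|=1$. The Levi-Civita–Segre theorem gives $z=x_1$ or $z=\rho$. Subtracting a function of $z$ from $\psi_0$, we arrange that $\nabla z\cdot\nabla\psi_0=0$. The functions $\Delta\psi_0$ and $|\nabla\psi_0|^2$ depend only on $z$, so Lemma 3 yields case I with $v=0$, or case II.

$4^\circ$. *Sufficiency.* Substitution into (6) gives (11), (12) and (15). In case III the last bracket of (6) vanishes, and (16) gives $\lambda z_t=-1$, $\lambda\Delta z=\kappa$, $\lambda\nabla z\cdot\nabla\psi=k\cdot\beta$. This is (14). ∎

*Remark 1.* Case V needs no further subdivision. Under (2), all standing waves of frequency $b$ are given by $f(|w|)w=e^{ibt}u(x)$, where $u$ is a complex-valued solution of $\Delta u+au=0$.

*Remark 2.* Cases III and IV require $a\ge0$. At fixed $t$, the level surfaces (13) are confocal ellipsoids or hyperboloids if $\beta=0$, confocal paraboloids if $\beta\neq0$, or cylinders over these.

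### 3.2. All solutions with an amplitude depending only on time

If $\nabla z\equiv0$ in (5), then $|w|=r(t)$. In [1, Section 3.5] a quadratic phase is assumed, and four families of solutions of the resulting system of seven ODEs are given. The assumption is unnecessary, and the system can be solved completely.

**Theorem 2.** *For any $f>0$ and $g$, every solution of (1) with $|w|=r(t)$ is given, up to a motion, by the parametric formulas*

$$r=C\prod_{j=1}^m|s+\alpha_j|^{-1/2},\qquad t=\int\frac{ds}{f(r)},\qquad \varphi=T(s,x)+\int\frac{g(r)}{f(r)}\,ds,$$

*where $C>0$ and $T$ is defined by (10). Conversely, these formulas always give a solution.*

*Proof.* Put $s=\int f(r(t))\,dt$ and $T=\varphi-\int g(r(t))\,dt$. System (4) becomes (9) with $\kappa=-r_s/r$. Apply Lemma 2 and integrate the equation for $r$. Each step is reversible. ∎

### 3.3. The general point ansatz

We now drop the special form (5). Let

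$$w=\mathcal W\big(t,x,Y(z(t,x))\big),\qquad Y\in\mathbb R^2,\quad \det\mathcal W_Y\ne0,\quad\nabla z\ne0,\tag{19}$$

where $\mathcal W$ is arbitrary. This ansatz reduces (1) if the equation solved for $Y''$ has the form $Y''=\mathcal F(z,Y,Y')$. Equivalence now includes changes $Y\mapsto\tilde Y(z,Y)$. The condition $\nabla z\neq0$ is needed, since a two-parameter family of solutions is itself an ansatz with $z=t$ and $Y'=0$.

A real function $P(s)$ is said to be *of power type* if on some interval it equals $A+Bs^\gamma$ or $A+B\ln s$, with $B=0$ allowed. Equivalently, a nontrivial linear combination of $P$ and $sP'$ is constant on some interval.

**Theorem 3.** *Let (3) hold, and suppose that $dr/dh$, as a function of $h$, is not of power type. If (19) reduces Eq. (1), then at least one of the following holds.*

(*a*) *The ansatz is equivalent to (5), so that Theorem 1 applies on its range of amplitudes.*

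(*b*) *It produces only standing waves $e^{i\omega t}w_0(x)$ of one fixed frequency, and $(g-\omega)/f$ is a function of $h$ of power type.*

*Proof.* Put $u=f(|w|)w$ and $s=|u|=h$. Regard $p=1/f$, $q=g/f$ and $R=dr/dh=p+sp'$ as functions of $s$. Since $R$ is not of power type, neither is $p$. Equation (1) reads

$$i\Psi(u)_t+\Delta u+G(u)=0,\qquad \Psi=pu,\quad G=qu,$$

and the ansatz becomes $u=V(t,x,Y)$. We identify $\mathbb C$ with $\mathbb R^2$ and put $\lambda=|\nabla z|^{-2}$.

$1^\circ$. *The ansatz is affine in $Y$.* Choose a curve $\Gamma$ in a plane $t=t_0$, transversal to the level sets of $z$. By an equivalence, we may assume that $V=Y$ on $\Gamma$.

The part of $\mathcal F$ that is quadratic in $Y'$ is $-V_Y^{-1}V_{YY}(Y',Y')$. It depends only on $z,Y,Y'$ and vanishes on $\Gamma$, so it vanishes identically. Thus $V=M(t,x)Y+N(t,x)$, with a real $2\times2$ matrix $M$.

The reduced equation is $Y''+\mathcal AY'+\mathcal B=0$, where

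$$\mathcal A=\lambda z_tM^{-1}i\,D\Psi(V)M+\mathcal A_0(t,x),\qquad \mathcal B=\lambda M^{-1}\big[i\,D\Psi(V)V_t+G(V)+\Delta V\big].$$

Here the derivatives of $V$ are taken at fixed $Y$. Both $\mathcal A$ and $\mathcal B$ depend only on $z,Y$.

Call a map $F(t,x,u)$ *admissible* if the second $Y$-derivatives of $M^{-1}F(t,x,V)$ depend only on $z,Y$. Since $\Delta V$ is affine in $Y$, the maps

$$F_1=i\lambda z_t\Psi,\qquad F_2=\lambda\,[i\,D\Psi\,V_t+G]$$

are admissible.

Let $\tau$ be a vector field in $(t,x)$ with $\tau z=0$, and put $L=(\tau M)M^{-1}$. In terms of $u$,

$$\tau V=c_0+c_1u+c_2\bar u,\qquad Lu=c_1u+c_2\bar u,$$

with complex coefficients $c_j(t,x)$. Put $\delta=\tau+(\tau V)\partial_u+\overline{(\tau V)}\,\partial_{\bar u}$. Then $\tau[M^{-1}F(t,x,V)]=M^{-1}(\delta F-LF)$. Hence, for admissible $F$,

$$\delta F-LF\quad\text{is real-affine in }u.\tag{20}$$

With $u=se^{i\vartheta}$, the expressions (20) below are trigonometric polynomials in $\vartheta$. Their harmonics $e^{ij\vartheta}$ with $j\ge2$ must therefore vanish.

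$2^\circ$. *Suppose that $F=c(t,x)P(s)u$ is admissible, where $c\ne0$ is real or purely imaginary and $P$ is not of power type. Then $V=e^{i\psi(t,x)}Y$.*

Write $P=\Pi(u\bar u)$. The third and second harmonics of (20) are $c\bar c_2\Pi'u^3$ and $c\bar c_0\Pi'u^2$. So $c_2=c_0=0$. What remains of (20) is

$$\big[(\tau c)P+c\,(\operatorname{Re}c_1)\,sP'\big]u.$$

The bracket must be independent of $s$, which forces $\operatorname{Re}c_1=0$. Thus $\tau V=i(\operatorname{Im}c_1)V$ for every $\tau$. Integration along the level sets of $z$, starting from $\Gamma$, proves the claim.

If $z_t\ne0$, the claim applies to $F_1$ and gives (*a*).

$3^\circ$. *The case $z_t\equiv0$.* Take $\tau=\partial_t$. Then $\tau\lambda=0$ and $D\Psi\,V_t=\delta\Psi$. Condition (20) for $F_2$ says that

$$i\delta^2\Psi+\delta G-L(i\delta\Psi+G)$$

is affine in $u$.

The operator $\delta$ changes the index of a harmonic by at most two. It raises the index by two only through $\bar c_2u\,\partial_{\bar u}$, and by one only through $\bar c_0\partial_{\bar u}$. The operator $L$ sends the index $j$ to $\pm j$.

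Write $p=\Pi(u\bar u)$. Then $\Pi''$ vanishes on no interval, because $p$ is not of power type. The fifth harmonic is $i\bar c_2^{\,2}\Pi''u^5$, so $c_2\equiv0$. After that, the third harmonic is $i\bar c_0^{\,2}\Pi''u^3$, so $c_0\equiv0$.

Put $c_1=\mu+i\omega$. Then $F_2=\lambda(i\mu R-\omega p+q)u$, and (20) says that

$$(\partial_t+\mu s\,\partial_s)(i\mu R-\omega p+q)$$

is independent of $s$. The imaginary part is $\mu_tR+\mu^2sR'$, so $\mu\equiv0$. The real part is then $-\omega_tp$, so $\omega_t=0$. Consequently,

$$V=e^{i\omega(x)(t-t_0)}V(t_0,x,Y).$$

Now $\mathcal B$ is a quadratic polynomial in $t$ with leading coefficient $-\lambda|\nabla\omega|^2M^{-1}V$. Since $\mathcal B$ does not depend on $t$, the frequency $\omega$ is constant.

Finally, $F_2=\lambda(q-\omega p)u$. If $q-\omega p=(g-\omega)/f$ is not of power type, item $2^\circ$ gives (*a*). Otherwise (*b*) holds. ∎

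*Remark 3.* The hypothesis holds, for example, for $f=1+r$, where $dr/dh=(1+4h)^{-1/2}$. Neither exception can simply be deleted. For $f=r^\sigma$ and $g=0$ there are the reductions $w=t^\alpha W(\rho\,t^{-(1+\alpha\sigma)/2})$. For $(g-\omega)/f=Bh^\gamma$, $\gamma\neq0$, there is the reduction $u=e^{i\omega t}\rho^{-2/\gamma}Y(\theta)$.

## 4. Solutions and reductions in the plane

### 4.1. Nonstationary solutions with elliptic, hyperbolic and parabolic level curves

For $n=2$, every reduction of (1) to ODEs in [1] whose amplitude depends on both $t$ and $x$ has straight level lines. Case III gives curved ones, with $f$ arbitrary.

*Example 1.* Let $g\equiv b$, $m=2$, $\alpha_1=\alpha>0$, $\alpha_2=0$ and $t>0$. Introduce expanding elliptic coordinates by

$$x_1+ix_2=2\sqrt{\alpha t}\,\cosh(\xi+i\eta).$$

The roots of (13) are $z=\alpha\sinh^2\xi$ and $z=-\alpha\sin^2\eta$. They give the solutions $w=e^{ibt}W(\xi)$ and $w=e^{ibt}W(\eta)$, where respectively

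$$[f(|W|)W]_{\xi\xi}=i\alpha\sinh(2\xi)\,W_\xi,\qquad [f(|W|)W]_{\eta\eta}=-i\alpha\sin(2\eta)\,W_\eta.\tag{21}$$

*Example 2.* Let $g=k^2f+b$, $m=1$, $\alpha_1=0$ and $\beta=1/v$. One root of (13) is $z=v\xi^2$, where

$$2\xi^2=\sqrt{x_1^2+(x_2-vt)^2}+x_2-vt.$$

We obtain the solutions

$$w=e^{i(bt+kx_2)}W(\xi),\qquad [f(|W|)W]_{\xi\xi}+4ik\xi\,[f(|W|)W]_\xi=2iv\xi\,W_\xi.\tag{22}$$

The level curves of the amplitude are confocal parabolas moving with speed $v$. In the limit $v=0$, the ODE is solved by Fresnel integrals, as in Sommerfeld's half-plane diffraction problem.

*Remark 4.* Suppose that $f$ is a smooth function of $r^2$ for $r\ge0$, and that $f,h'\ge c>0$; an example is $f=1+r^2$. Then $W$ is a smooth function of $U\in\mathbb C$, and $|W_\xi|\le|U_\xi|/c$. By Gronwall's inequality, all solutions of (22) and of the first equation (21) exist for all $\xi\ge 0$. The data $U(0)=0$, $U_\xi(0)\ne0$ give solutions of (1) in the whole plane outside a moving half-line or a growing segment, on which $w$ vanishes.

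*Example 3.* Take $f=r^{-4/5}$, $k=0$ and $v>0$ in (22). Put $W=C\xi^\mu$ with $C>0$ and $\operatorname{Re}\mu=-5/2$. The equation becomes $\mu+3+2/\mu=2ivC^{4/5}$. Solving it, we find that $iw_t+\Delta(|w|^{-4/5}w)+bw=0$ has the elementary solution

$$w=\Big(\frac{\sqrt{15}}{5v}\Big)^{5/4}e^{ibt}\,\xi^{(-5+i\sqrt{15})/2}.$$

### 4.2. Quadric solutions in quadratures. Semi-inverse approach

In the semi-inverse approach of [1, 2], the function $h$ is prescribed and a coefficient of the equation is recovered from it. This idea also applies to (14), in any dimension.

Put $W=re^{i\chi}$ and $Q=h\chi_z+2(k\cdot\beta)h-r$. The real and imaginary parts of (14) become

$$Q\chi_z=h_{zz}+\kappa h_z,\qquad Q_z=-(h_z+\kappa h)\chi_z.$$

For an arbitrary function $h(z)>0$, they are solved by

$$Q^2=C-2\int(h_z+\kappa h)(h_{zz}+\kappa h_z)\,dz,\qquad \chi=\int\frac{h_{zz}+\kappa h_z}{Q}\,dz,\qquad r=h\chi_z+2(k\cdot\beta)h-Q.$$

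On any interval where $Q$ is real and nonzero, $r>0$ and $r_z\ne0$, the relation $f=h/r$ defines the dispersion parametrically. This gives equations depending on one arbitrary function, together with their quadric solutions in quadratures.

### 4.3. Complete list of two-dimensional reductions

**Theorem 4.** *Let $n=2$ and let (3) hold. Up to equivalence, the reductions (5) with $d=2$ are*

$$e^{i\omega t}W(x_1-vt,\,x_2),\qquad e^{i\omega t}W(\rho,\,\theta-\Omega t),\qquad e^{ikx_2}W(t,x_1),\qquad e^{i\ell\theta}W(t,\rho),$$

*and, only for $g\equiv b$,*

$$e^{ibt}|t|^{i\nu}\,W\big(\rho|t|^{-1/2},\ \theta-\mu\ln|t|\big).$$

*Proof.* Each listed ansatz satisfies Lemma 1. We show that there are no others.

$1^\circ$. Let $\nabla z_1$ and $\nabla z_2$ be linearly independent. We may assume that at $t=t_0$ we have $\zeta:=z_1+iz_2=x_1+ix_2$, $\psi=0$ and $\lambda=1$. By (7), at all times

$$\lambda\nabla z_j\cdot\nabla z_l=\delta_{jl},\qquad \nabla z_j\cdot\nabla\psi=0.$$

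Hence $\psi=\psi(t)$, the function $x_1+ix_2=X(t,\zeta)$ is holomorphic in $\zeta$, and $\lambda=|X_\zeta|^2$.

The quantity $-\lambda\zeta_t=X_t\overline{X_\zeta}$ does not depend on $t$. It therefore equals the holomorphic function $X_t(t_0,\zeta)$. If this function is zero, then $X=\zeta$. Otherwise $\overline{X_\zeta}$ is holomorphic, so $X_\zeta$ does not depend on $\zeta$. In both cases

$$X=A(t)\zeta+B(t),\qquad A'\bar A=p_1,\quad B'\bar A=p_0,$$

with constants $p_0,p_1$. Thus $\lambda=1+2(t-t_0)\operatorname{Re}p_1$, and by (7) the product $\lambda(\psi'-b)$ is constant.

If $p_1=0$, we obtain the first ansatz. If $p_1\ne0$, then $B'=(p_0/p_1)A'$, and shifts of $x$ and $\zeta$ remove $B$. For $\operatorname{Re}p_1=0$, this gives the second ansatz.

For $\operatorname{Re}p_1\ne0$, the factor $\lambda$ depends on $t$. By Lemma 1, this is possible only in case (2) with $a=0$. After a time shift, $A$ is proportional to $|t|^{1/2+i\mu}$, which gives the fifth ansatz.

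$2^\circ$. Let $\nabla z_1$ and $\nabla z_2$ be linearly dependent. Then $dt$ is a combination of $dz_1$ and $dz_2$, so we may take $z_1=t$. By (7), the quantities $\lambda$, $\partial_tz_2$ and $\psi_t$ are functions of $t,z_2$.

Uniqueness for ODEs shows that $z_2(t,x)$ is a function of $t$ and $z_2(t_0,x)$. Up to equivalence, therefore, $z_2=z_2(x)$, and then $\psi=\psi_0(x)$. The last paragraph of item $3^\circ$ in the proof of Theorem 1 now applies and gives the third or fourth ansatz. ∎

## 5. Exact linearization of the nonstationary equation

Condition (3) fails identically for nonconstant $f$ only when $f=c/r$. By rescaling $w$ we may take $c=1$. With the potential (2), Eq. (1) becomes

$$iw_t+(\Delta+a)\frac{w}{|w|}+bw=0.\tag{23}$$

**Theorem 5.** *Write $w=re^{i(bt+\phi)}$ with $r>0$. In any dimension, the solutions of (23) with $\phi_t\ne0$ are exactly those given by*

$$t=T(\phi,x),\qquad r=\frac{aT_\phi^2-|\nabla T|^2}{T_\phi},\tag{24}$$

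*where $T$ is any solution of the linear equation*

$$aT_{\phi\phi}=\Delta T\tag{25}$$

*with $T_\phi\ne0$ and $r>0$. The solutions with $\phi_t\equiv0$ are given by $|\nabla\phi|^2=a$ and $r=r_0(x)-t\Delta\phi$, where $r_0$ is arbitrary.*

*Proof.* Since $h\equiv1$, system (4) reads

$$r\phi_t=a-|\nabla\phi|^2,\qquad r_t+\Delta\phi=0.$$

The case $\phi_t\equiv0$ follows at once. If $\phi_t\ne0$, use (8) with $z=\phi$. The first equation becomes the formula for $r$ in (24). Hence

$$r_t=\frac1{T_\phi}\Big[aT_{\phi\phi}-\Big(\frac{|\nabla T|^2}{T_\phi}\Big)_\phi\Big].$$

When we add the expression (8) for $\Delta\phi$, the nonlinear terms cancel:

$$r_t+\Delta\phi=\frac{aT_{\phi\phi}-\Delta T}{T_\phi}.$$

So the second equation is equivalent to (25). ∎

Equation (25) is the wave equation for $a>0$. For $a<0$ it is, after rescaling $\phi$, the Laplace equation in $n+1$ variables. For $a=0$ it is the Laplace equation in $x$, with $\phi$ as a parameter.

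*Example 4.* For $n=2$ and $a=0$, the general solution with $\phi_t\neq0$ is given by (24) with $T=\operatorname{Re}F(\phi,x_1+ix_2)$. Here $F$ is an arbitrary function that is smooth in $\phi$ and holomorphic in its second argument.

*Example 5.* For $a=1$, take any vectors $k_j\in\mathbb R^n$ and put

$$T=\phi+\sum_{j=1}^N\varepsilon_j\cos\big(|k_j|\phi-k_j\cdot x+\delta_j\big),\qquad \sum_{j=1}^N|\varepsilon_j||k_j|<\tfrac12.$$

Then $T_\phi>\frac12>|\nabla T|$. So $t=T(\phi,x)$ is globally solvable for $\phi$, and $r>0$. This is an exact $N$-wave solution of (23), smooth and bounded for all $t$ and $x$.

## 6. Conclusion

For every dispersion satisfying (3), every potential and every $n\ge2$, the reductions of Eq. (1) to ODEs of the form $e^{i\psi}W(z)$ have been determined. Besides plane, spherical, cylindrical and spatially uniform amplitudes, they comprise only linear standing waves, self-similar waves and quadric waves. These last three occur only for $g=af+b$. In the plane, the reductions to two variables have been determined as well. For $f=1/r$ and $g=af+b$, the nonstationary equation has been linearized.

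The classification does not cover constant $f$, apart from Theorem 2, or ansätze more general than (5) in the power-type cases of Theorem 3. It is also not claimed that (23) is the only linearizable nonlinear equation of the form (1).
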